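\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{}
\numberwithin{equation}{theorem}
\newcommand{\calo}{\mathcal O}
\newcommand{\cali}{\mathcal I}
\newcommand{\call}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\oJ}{\overline J}

\begin{document}

\title{Strong Desingularization of Non-reduced Subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravo and Villamayor proved that a generically reduced subscheme $X$ of a smooth variety $W$ of characteristic zero has an embedded desingularization in which the total transform of $\cali(X)$ is an invertible ideal times the ideal of the strict transform. We find the optimal hypothesis at the generic points. It suffices that $X$ be curvilinear there, and every other primary ideal, at every non-closed point of $W$, occurs in a counterexample.

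We also obtain the factorization without modifying any hypersurface singularity of $X$, and we determine exactly which unions of coordinate subspaces such a desingularization can preserve. The positive results use only permissible monoidal transformations, and hold on every regular quasi-excellent scheme of characteristic zero.
\end{abstract}

\maketitle

\begin{center}{\sc Introduction}\end{center}

Hironaka's embedded desingularization \cite{Hir} describes the strict transform $X'\subset W'$ of a subscheme $X\subset W$. Bravo and Villamayor \cite{BV} showed that the total transform can be controlled as well. If $W$ is smooth over a field of characteristic zero and $X$ is generically reduced, one can arrange that
\[
\cali(X)\calo_{W'}=\call\cdot\cali(X'),\qquad \call\text{ invertible},\tag{$*$}
\]
without modifying the regular points of $X$. Other proofs are given in \cite{BM} and \cite[Theorem 4.7.1]{W05}. Eisenstein \cite{Eis} allowed $W$ to be singular, and applied $(*)$ to multiplier ideals. All these results assume that $X$ is generically reduced.

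For a reduced $X$, simple normal crossings can be preserved if one does not ask for $(*)$; see \cite{Sz,BDMV,BVP}. The closest result to ours is due to W{\l}odarczyk \cite[Theorem 2.0.1]{W26}. He preserves the points at which $X$ is a possibly non-reduced normal crossings divisor in a smooth subvariety, and factors the total transform. His construction is functorial, but it uses weighted blowing-ups and ends with a Deligne--Mumford stack. Embedded desingularization of quasi-excellent schemes is proved in \cite{T18,W26b}. The main theorems there do not include $(*)$, and the introduction of \cite{T18} points out this gap.

For arbitrary $X$, call a proper birational morphism $W'\to W$, with $W'$ regular, a {\em strong desingularization} of $X$ if it is an isomorphism over the generic points of $X$, the scheme $X'_{\rm red}$ is regular, and $(*)$ holds. Here $X'$ is the schematic closure of the generic part of $X$. Call an ideal of a regular local ring {\em curvilinear} if it is $(x_1,\dots,x_e,y^a)$ for a regular system of parameters $x_1,\dots,x_e,y$ and some $a\ge1$.

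\medskip
\noindent{\bf Theorem.} {\em Let $W$ be a regular quasi-excellent scheme of characteristic zero.
\begin{enumerate}
\item[a)] If $\cali(X)$ is curvilinear at the generic points of $X$, then $X$ has a strong desingularization by permissible monoidal transformations.
\item[b)] Suppose that $W$ is smooth over a field. Let $\eta\in W$ be a non-closed point, and $Q\subset\calo_{W,\eta}$ an $\fm_\eta$-primary ideal which is not curvilinear. Then some irreducible $X$, with generic point $\eta$ and $\cali(X)_\eta=Q$, has no strong desingularization.
\end{enumerate}}
\medskip

Part a) is a special case of Theorem \ref{main}, which achieves $(*)$ while leaving a prescribed open set $U$ untouched. On $U$ the scheme $X$ may have arbitrary hypersurface singularities, whatever its codimension in $W$. Alternatively it may have normal crossings {\em of flag type}, and then so does $X'$. Theorem \ref{sharp2} shows that no other union of coordinate subspaces can be allowed.

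Our construction is not claimed to be functorial. It uses the characteristic only through the two classical statements in Proposition \ref{tools}, so it applies wherever these are available.

\medskip
{\em Idea of the proof.} We stratify $X\cap U$ and treat the closure $S$ of one stratum at a time, smallest first, as is usual in partial desingularization. Blowing up inside $S$ makes the total transform, near $S$, generated by monomial multiples of suitable generators of $\cali(X')$, each monomial dividing the next. We then make the monomials equal by blowing up exceptional components of the weak transform. This second step, and the use of parameters transversal to the exceptional divisor, are adapted from Step B and from the relative codimension of \cite{BV}. In the counterexamples the monomials cannot be made equal.

Section 1 contains the statements, and Section 2 an example and an application. Section 3 collects the tools. In Section 4 we deduce Theorem \ref{main} from two lemmas, which are proved in Section 6. The counterexamples are in Section 5.

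\section{Formulation of the theorems}

All schemes are Noetherian, quasi-excellent and defined over $\mathbb Q$. The scheme $W$ is regular and irreducible, and $X\ne W$ is a closed subscheme.

\begin{definition}
A {\em pair} $(W,E)$ consists of $W$ and a simple normal crossings divisor $E$. A reduced, nowhere dense, closed subscheme $C$ is {\em permissible} at a point if $C$ and the components of $E$ are defined there by subsets of one regular system of parameters. It is {\em transversal} if it is permissible everywhere and has no component in $E$. Blowing up a permissible $C$, and taking the inverse image of $E\cup C$, gives a new pair. A {\em sequence over $T$} is a finite composition of such transformations whose centers map into $T$.

At a point $q$, a {\em monomial} is a product of powers of the equations of the components of $E$ through $q$. If only components of $F\subset E$ occur, it is an {\em $F$-monomial}. Elements of $\calo_{W,q}$ are {\em free} if, together with those equations, they form part of a regular system of parameters.
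\end{definition}

\begin{definition}\label{types}
Let $(W,E)$ be a pair and $J\subset\calo_{W,q}$ a proper ideal.

(a) $J$ is of {\em weak hypersurface type} if $J=(x_1,\dots,x_e,f)$, where $e\geq0$, the $x_i$ are free, and $f\notin(x_1,\dots,x_e)$. It is of {\em hypersurface type} if moreover $f\notin(x_1,\dots,x_e,t)$ for each equation $t$ of a component of $E$ through $q$.

(b) $J$ is of {\em flag type} if
\begin{equation}\label{flag}
J=(h_1x_1,\ h_1h_2x_2,\ \dots,\ h_1\cdots h_ex_e,\ h_1\cdots h_{e+1}),
\end{equation}
where $x_1,\dots,x_e,y_1,\dots,y_l$ are free, the $h_i$ are products of powers of the $y_j$, each $y_j$ occurs in exactly one $h_i$, and $h_{e+1}\ne1$.
\end{definition}

An ideal of flag type equals $\bigcap_i(x_1,\dots,x_{i-1},h_i)$. It defines a union of normal crossings divisors, with multiplicities, in the members of a flag of regular subschemes. Ideals of the shape \eqref{flag} are known from the study of Gotzmann ideals \cite{MH,HM}.

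Since regular loci are open, each of the three conditions is open on the zero set of a sheaf of ideals. Likewise, permissibility is open on $C$. An ideal of hypersurface or flag type has no embedded component and no component in $E$.

\begin{theorem}[Main Theorem]\label{main}
Let $U\subset W$ be a non-empty open set. Assume, with respect to $(W,\emptyset)$, that either
\begin{enumerate}
\item[(a)] $\cali(X)$ is of hypersurface type at all points of $X\cap U$, or
\item[(b)] $\cali(X)$ is of flag type at all points of $X\cap U$.
\end{enumerate}
Then there is a sequence $(W,\emptyset)\longleftarrow\cdots\longleftarrow(W_r,E_r)$ over $W\setminus U$ with the following properties, where $X_r\subset W_r$ is the schematic closure of $X\cap U$.
\begin{enumerate}
\item[(i)] $W_r\setminus E_r$ maps isomorphically onto $U$.
\item[(ii)] At every point of $X_r$, and with respect to $(W_r,E_r)$, the ideal $\cali(X_r)$ is of hypersurface type in case {\rm(a)} and of flag type in case {\rm(b)}.
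\item[(iii)] $\cali(X)\calo_{W_r}=\call\cdot\cali(X_r)$, where $\call$ is an invertible ideal supported on $E_r$.
\end{enumerate}
\end{theorem}

In case (b) no new singularities appear. Indeed, a presentation \eqref{flag} at a point of $X_r$ remains valid at the generic point of $V(x,y)$, which lies over $U$. So if $X\cap U$ is regular, then $X_r$ is regular and transversal; this is the theorem of \cite{BV}. More generally:

\begin{corollary}\label{cor}
Assume that $\cali(X)$ is curvilinear at the generic points of $X$. Let $Z\subset X$ be the closed set where it is not of the form $(x_1,\dots,x_e,y^a)$ with $x,y$ free. Then a sequence over $Z$ gives a strong desingularization of $X$, and $\cali(X_r)$ has that form at all points of $X_r$.
\end{corollary}

In the same way one can preserve all points of the form $(x_1,\dots,x_e,y_1^{a_1}\cdots y_l^{a_l})$, and end with only such points. The next two theorems show that Corollary \ref{cor} and case (b) are optimal.

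\begin{theorem}\label{sharp1}
Let $W$ be smooth over a field $k$, let $\eta\in W$ be a non-closed point, and let $Q\subset\calo_{W,\eta}$ be $\fm_\eta$-primary. Then $Q$ is curvilinear if and only if every irreducible closed subscheme $X$ with generic point $\eta$ and $\cali(X)_\eta=Q$ has a strong desingularization.
\end{theorem}

\begin{theorem}\label{sharp2}
Let $k$ be algebraically closed, and let $I_0\subset k[x_1,\dots,x_n]$ be a squarefree monomial ideal whose minimal generators involve all the variables. Suppose that $I_0$ is not of flag type at the origin. Put $W=\mathbb A^n\times\mathbb A^1$ and $U=\mathbb A^n\times\mathbb G_m$.

Then there is an $X\subset W$, with $X\cap U=V(I_0)\times\mathbb G_m$, for which $(*)$ fails on every regular proper modification $W'\to W$ which is an isomorphism over $U$ and in which the closure $X'$ of $X\cap U$ is locally a union of coordinate subspaces.
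\end{theorem}

\section{Total transforms of non-reduced subschemes}

Let $\cali(X)=(tx,y^2)$ in $\mathbb A^3$, and let $U=\{t\ne0\}$. Blow up $V(t,y)$ and put $y=ty'$. The total transform is $(t\cdot x,\ t^2\cdot y'^2)$, so the smaller monomial is now attached to the generator of order one. The regular center $V(t,x)$ corrects the difference: with $x=tx'$ we obtain $t^2(x',y'^2)$.

The ideal $(xy,\ t(x^2+y^2))$ behaves differently. Both generators are singular along the $t$-axis, and we shall see in Example \ref{ci} that no choice of centers works.

The application to Koszul complexes in \cite{BV} extends as follows.

\begin{corollary}
Suppose that $X$ is defined by a regular sequence $f_1,\dots,f_c$, and is curvilinear at its generic points. On the scheme $W_r$ of Corollary \ref{cor}, the Koszul complex of $(f_1,\dots,f_c):(\call^{-1})^{\oplus c}\to\calo_{W_r}$ is a locally free resolution of $\calo_{X_r}$.
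\end{corollary}

\begin{proof}
The image of the map is $\cali(X_r)$, which has pure codimension $c$.
\end{proof}

\section{Permissible sequences}

\begin{proposition}\label{tools}
Let $(W,E)$ be a pair.
\begin{enumerate}
\item[(R)] Let $C\subsetneq W$ be integral and closed, and let $T$ be the set where it is not permissible. There is a sequence over $T$, with centers in the successive strict transforms of $C$, which makes the strict transform permissible.
\item[(P)] If $V(\fa)\subset E$, there is a sequence over $V(\fa)$ after which the total transform of $\fa$ is locally generated by a monomial.
\end{enumerate}
\end{proposition}

\begin{proof}
For schemes of finite type over a quasi-excellent local $\mathbb Q$-algebra these are theorems of Hironaka \cite{Hir}. Statement (R) is his Theorem ${\rm I}_2^{N,n}$, with open restriction $C\setminus T$; for varieties see also \cite{BDMV}. Statement (P) follows by iterating his Main Theorem II.

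The general case follows by localization, as in \cite{T08}. In (P), first divide $\fa$ by its monomial factor, and put $T=V(\fa)$. We prove both statements for all pairs proper and birational over $W$ such that $T$ maps into a closed set $Z\subset W$, by Noetherian induction on $Z$.

Let $b$ be a generic point of $Z$. Hironaka's theorems solve the problem over $\operatorname{Spec}\calo_{W,b}$, with irreducible centers lying over $b$. The closure of the first center is permissible at all points over $b$. Its non-permissible locus therefore maps into a proper closed subset of $Z$. Make it permissible by induction, blow it up, and do the same with the following centers. All centers used lie over $T$, and in case (R) they lie in the strict transforms of $C$. The locus where the problem is still unsolved now maps into a proper closed subset of $Z$, so induction applies again.
\end{proof}

\begin{remark}\label{uses}
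We record two consequences of (R).

(1) A sequence on an open subset of $W$ extends to $W$: make the closure of each irreducible center permissible, and blow it up. The added centers lie in the strict transforms of these closures.

(2) For a closed set $B\subsetneq W$, there is a sequence over $B$ after which the inverse image of $B$ is a union of components of $E$. It suffices to make each irreducible component permissible and blow it up, in turn.
\end{remark}

After a sequence we usually keep the same names. Ideals denoted $J$ or $\fa$ are replaced by their total transforms, $S$ by its strict transform, and $B$ and $F$ by their inverse images.

Let $S$ be irreducible and transversal, with ideal $P$, and let $F$ be a union of components of $E$. An {\em $S$-sequence over $F$} is a sequence whose centers lie in the successive sets $S\cap F$. The strict transform $S'$ is again transversal. At each of its points
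\[
P\calo=\tau P',\qquad P'=\cali(S'),
\]
for an $F$-monomial $\tau$. Elements of a minimal system of generators of $P'$ are free.

\begin{lemma}\label{mono}
Let $\fa_\alpha$ be finitely many ideals, defined on open sets $\Omega_\alpha\subset W$, such that $V(\fa_\alpha)\cap S\subset F$. After an $S$-sequence over $F$, each $\fa_\alpha$ is generated by an $F$-monomial at every point of $S$ over $\Omega_\alpha$.
\end{lemma}

\begin{proof}
Extend the ideals $\fa_\alpha\calo_S$ to $S$ by schematic closure, and apply (P) to their product on $(S,E\cap S)$. The same centers define an $S$-sequence. Then locally $\fa_\alpha+P=(m)+P$ for an $F$-monomial $m$, so
\[
\fa_\alpha=(m+p_0,p_1,\dots,p_s),\qquad p_i\in P.
\]
Let $N$ bound all the exponents of the monomials $m$. Blow up $S\cap H$ for each component $H$ of $F$, and repeat this round $N$ times. At a point of the strict transform, $P\calo=(t_1\cdots t_k)^NP'$, where the $t_i$ are the equations of $F$. Hence $p_i\in mP'$ for all $i$, and $\fa_\alpha\calo=(m)$.
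\end{proof}

\section{Proof of Theorem \ref{main}}

For a non-zero ideal $J$ on a pair, write $\oJ$ for $J$ divided by its largest monomial factor.

\begin{parrafo}\label{alg}
{\bf An algebraic remark.} Let $x_1,\dots,x_i$ be part of a regular system of parameters of a regular local ring $\calo$. Let $h_k\notin(x_1,\dots,x_{k-1})$ for $1\le k\le i+1$, and let $\fa\supset(x_1,\dots,x_i)$. Put $d_0=1$, $d_k=h_1\cdots h_k$, and
\[
J_{i+1}=\fa,\qquad J_k=(x_1,\dots,x_k)+h_{k+1}J_{k+1}\quad(0\le k\le i).
\]
Then
\begin{equation}\label{chain}
J_0=(d_1x_1,\dots,d_ix_i)+d_{i+1}\fa .
\end{equation}
This ideal depends on $h_k$ only modulo $(x_1,\dots,x_{k-1})$. Since $\calo/(x_1,\dots,x_k)$ is a domain, $(J_k:h_{k+1})=J_{k+1}$. Consequently every associated prime of $J_k$ is associated to $J_0$.

Now let $\fa=\calo$, and consider the primes
\begin{equation}\label{primes}
(x_1,\dots,x_{k-1},y),\qquad y\text{ a prime factor of $h_k$ in }\calo/(x_1,\dots,x_{k-1}).
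\end{equation}
Each is minimal over $J_{k-1}$, and hence associated to $J_0$. Every prime containing $J_0$ contains one of them, so they include all the minimal primes of $J_0$.
\end{parrafo}

\begin{lemma}\label{normal}
Let $S$ be irreducible and transversal, with ideal $P$. Let $F$ be a union of components of $E$, and let $J\subset P$. Assume that either
\begin{enumerate}
\item[(a)] $J$ is of weak hypersurface type at all points of $S\setminus F$, or
\item[(b)] at all points of $S\setminus F$, the ideal $J$ is of flag type and its minimal primes are contained in $P$.
\end{enumerate}
After an $S$-sequence over $F$ we have, at every point of $S$ and in the notation of \ref{alg},
\[
J=(d_1x_1,\dots,d_ex_e,d_{e+1}).
\]
Here $x_1,\dots,x_e$ is part of a minimal system of generators of $P$, $h_{e+1}\in P$, and $e+1$ is the largest height of a minimal prime of $J$ at the generic point of $S$. In case {\rm(a)}, $h_1,\dots,h_e$ are $F$-monomials.
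\end{lemma}

Let $S$ be a closed set with no component in $E$. We say that $J$ is {\em prepared along $S$} if at each point of $S$
\[
J=(m_1d_1x_1,\dots,m_ed_ex_e,\ m_{e+1}d_{e+1}),
\]
where the $x_i$ vanish on $S$, the $m_i$ are monomials with $m_1\mid m_2\mid\cdots\mid m_{e+1}$, and $(d_1x_1,\dots,d_ex_e,d_{e+1})$ is a presentation of flag type or of hypersurface type. In the latter case $d_1=\dots=d_e=1$.

\begin{lemma}\label{balance}
Let $J$ be prepared along $S$, and let $F$ be a union of components of $E$. After a sequence over $F$, the ideal $J$ is prepared along $S$, with presentations of the same type, and no equation of $F$ divides $m_{e+1}/m_1$. The $m_i$ change only by $F$-monomials.

If in addition $S$ is transversal and $\oJ$ is of hypersurface or flag type along $S\setminus F$, then at the end $m_1=\dots=m_{e+1}$.
\end{lemma}

Both lemmas are proved in Section 6. We combine them first in the hypersurface case.

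\begin{corollary}\label{step}
Let $S\subset V(J)$ be irreducible and closed, with $S\not\subset E$, and let $B\subset E$ be closed. Assume that along $S\setminus B$ the scheme $S$ is permissible and $\oJ$ is of weak hypersurface type. Then a sequence over $B$ makes both conditions hold along all of $S$. The same is true for hypersurface type.
\end{corollary}

\begin{proof}
By Remark \ref{uses}(2) and (R), we may assume that $B=F$ is a union of components of $E$ and that $S$ is transversal. Replace $J$ by $\oJ$ and apply Lemma \ref{normal}(a). Modulo $(x_1,\dots,x_e)$ write $h_{e+1}=mf$, where $m$ is a monomial and no equation of $E$ divides $f$. Then $f\in P$, and $J$ is prepared along $S$, with $m_1,\dots,m_e$ being $F$-monomials. Now apply Lemma \ref{balance}.
\end{proof}

\begin{parrafo}\label{reduction}
{\bf Reduction to a neighborhood of the strict transform.} By Remark \ref{uses}(2), we may start from a pair in which $E$ is the inverse image of $W\setminus U$. All further centers will lie over $E$, so (i) will hold. At each stage, $J$ is the total transform of $\cali(X)$, and $X'$ is the schematic closure of $X\cap U$.

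It suffices to make $\oJ$ of the required type at all points of $X'$. Indeed, $\oJ$ then has no associated prime in $E$ at these points, so $\oJ=\cali(X')$ near $X'$. This equality also holds outside $E$. Therefore $\oJ=\cali(X')\cdot\fa$, where $V(\fa)\subset E$ is disjoint from $X'$. Applying (P) to $\fa$ gives (ii) and (iii).
\end{parrafo}

\begin{parrafo}
{\bf Case (a).} Call a point of $X'$ {\em good} if $\oJ$ is of weak hypersurface type there. The other points form a closed set $B\subset E$.

Goodness survives the blowing-up of a permissible center $C\subset X'\cap E$. To see this, let $\oJ=(x_1,\dots,x_e,f)$ at a good point of $C$. The $x_i$, together with the equations of the components of $E$ which contain $C$, extend to a minimal system of generators of $\cali(C)$. The other equations of $E$ are independent parameters on $C$. So the strict transform of $V(x)$, which contains that of $X'$, is defined by the free elements $x_i/\tau$, where $\tau$ is the exceptional equation. Along it the ideal becomes $\tau(x_1/\tau,\dots,x_e/\tau,f/\tau)$, as required.

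Choose closed subsets $X\cap U=Z_0\supset Z_1\supset\dots\supset Z_N=\emptyset$ of $U$ such that each $Z_i\setminus Z_{i+1}$ is irreducible and regular. We make all points of the closure $\overline Z_i$ good, by descending induction on $i$.

Let $W^\circ=W\setminus\overline Z_{i+1}$, and let $S$ be the closure of $Z_i\setminus Z_{i+1}$ in $W^\circ$. Apply (R) to $S\subset W^\circ$, and extend the sequence to $W$ by Remark \ref{uses}(1). Since $S\setminus E$ is regular, all centers lie in $X'\cap E$. Hence the points of $X'$ over $\overline Z_{i+1}$ remain good, and the new set $B$ lies over $W^\circ$. Now apply Corollary \ref{step} over $W^\circ$. Its centers lie over $B$, so they are closed in the whole space. This completes the induction.

All points of $X'$ are now good, so $J$ is prepared along $X'$. Lemma \ref{balance}, with $S=X'_{\rm red}$ and $F=E$, makes $\oJ$ of hypersurface type along $X'$.
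\end{parrafo}

\begin{parrafo}
{\bf Case (b).} Let $B\subset E$ now be the closed set of points of $X'$ where $\oJ$ is not of flag type. Let $X_j$ be the reduced irreducible components of $X\cap U$. At each stage, $P_j$ denotes the ideal of the closure of $X_j$.

The {\em strata} are the irreducible components of the intersections of one or more $X_j$. These intersections are regular schemes. Order the strata so that each comes after those which it contains. We make $B$ disjoint from their closures, one at a time, by sequences over $B$. By \ref{reduction} this proves the theorem.

We may delete the closures of the earlier strata, because they miss $B$. Let $S$ be the closure of the next stratum, let $P$ be its ideal, and let $A$ be the set of $j$ for which $X_j$ contains that stratum. At a point of $S\setminus B$, take a presentation \eqref{flag}. Locally $V(x,y)$ is the closure of a stratum contained in $S$, so it equals $S$. Thus, along $S\setminus B$, the scheme $S$ is permissible, the components of $X'$ are those indexed by $A$, and
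\begin{equation}\label{sum}
\sum_{j\in A}P_j=P.
\end{equation}
Moreover $P$ has height $e+|A|$.

{\bf Step A.} By Remark \ref{uses}(2) and (R), make the inverse image of $B$ a union $F$ of components of $E$, and make $S$ transversal. Consider the closures of the $X_j$ with $j\notin A$, and of the other components of $\bigcap_{j\in A}X_j$. They meet $S$ only in $F$. Lemma \ref{mono}, applied to their ideals, makes them disjoint from $S$.

{\bf Step B.} The ideal $K=\sum_{j\in A}P_j$ is of hypersurface type along $S\setminus F$. By Corollary \ref{step} we can make $\overline K$ of hypersurface type along $S$. It then has no associated prime in $E$ there, so it equals $P$, by Step A. Thus the total transform of $K$ is $mP$ near $S$, with $m$ a monomial. The total transform of each $P_j$, divided by $m$, is contained in the new $P_j$. Hence \eqref{sum} now holds along all of $S$. The same argument with $P\calo=\tau P'$ shows that \eqref{sum} persists under $S$-sequences.

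{\bf Step C.} Apply Lemma \ref{normal}(b) to $\oJ$, and fix a point of $S$. A prime \eqref{primes} which contains no equation of $E$ is an associated prime of $X\cap U$. By Step A it is one of the $P_j$ with $j\in A$. Conversely, each such $P_j$ is a minimal prime of $J$, so it has the form \eqref{primes} for some $y=y_j$.

By \eqref{sum}, the $e+|A|$ elements $x_i,y_j$ generate $P$. They are therefore a minimal system of generators, and hence free. Modulo $(x_1,\dots,x_{k-1})$, and up to a unit, $h_k$ is a monomial times a product of powers of those $y_j$ for which $P_j$ has height $k$. By \ref{alg}, $J$ is prepared along $S$, with presentations of flag type. Lemma \ref{balance} now makes $\oJ$ of flag type along $S$. \qed
\end{parrafo}

\section{Counterexamples}

\begin{parrafo}\label{proof1}
{\bf Proof of Theorem \ref{sharp1}.} One implication is Corollary \ref{cor}. Assume that $Q$ is not curvilinear, so that $n=\dim\calo_{W,\eta}\ge2$. Let $S$ be the closure of $\eta$. Choose \'etale coordinates $u_1,\dots,u_m,x_1,\dots,x_n$ near $\eta$ with $S=V(x)$; note that $m\ge1$. Let $f_1,\dots,f_s$ be minimal generators of $Q$, so that $s\geq n$.

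In a $d$-dimensional local $k$-algebra, $d$ general $k$-linear combinations of the generators of an ideal primary to the maximal ideal generate a reduction of it \cite[Chapter 8]{HS}. After a linear change of the $f_i$ we may therefore assume the following.
\begin{enumerate}
\item[(I)] If $s>n$, then $f_s$ is integral over $(f_1,\dots,f_{s-1})$.
\item[(II)] If $s=n$, then $f_n$ is integral over $(f_1,\dots,f_{n-1})$ modulo $\Delta=\det(\partial f_i/\partial x_j)$.
\end{enumerate}
In (II) we use that $\Delta\ne0$, which holds because the $u_i$ and $f_j$ are algebraically independent and the characteristic is zero.

Take a neighborhood of $\eta$ on which the coordinates and the integral equation are defined, and on which $(f_1,\dots,f_s)$ is primary. In it choose a point $o$ of codimension one in $S$. Its image in $\mathbb A^m$ is the generic point of $V(t)$, for an irreducible $t\in k[u]$. Then $t,x_1,\dots,x_n$ is a regular system of parameters at $o$. Let $X$ be the schematic closure in $W$ of the subscheme defined by
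\[
I=(f_1,\dots,f_{s-1},\ tf_s,\ f_s^2)\subset\calo_{W,o}.
\]
It is irreducible, and $\cali(X)_\eta=Q$.

Suppose that $\Pi:W'\to W$ is a strong desingularization of $X$. Since $\calo_{S,o}$ is a discrete valuation ring, the strict transform $S'$ maps isomorphically to $S$ over $o$. Let $q\in S'$ be the point over $o$, and put $\calo'=\calo_{W',q}$. This ring has a regular system of parameters $t,z_1,\dots,z_n$ with $S'=V(z)$. The ideal $I'=\cali(X')_q$ is $(z)$-primary, so $t$ is a non-zerodivisor modulo $I'$.

A prime divisor of $\call$ through $q$ maps into $S$. It does not dominate $S$, because $\Pi$ is an isomorphism over $\eta$ and $n\ge2$. So it is $V(t)$, and
\begin{equation}\label{ta}
I\calo'=t^aI'\qquad\text{for some }a\ge0 .
\end{equation}

{\bf Case $s>n$.} By (I), $f_s/t^a$ is integral over $\calo'$. It therefore lies in $\calo'$, and hence in $I'$. By \eqref{ta}, $f_s\in I\calo'$. As $t$ and $f_s$ are non-units, it follows that $f_s\in(f_1,\dots,f_{s-1})\calo'$. Localizing at $\eta$ contradicts the minimality of the generators.

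{\bf Case $s=n$.} Write $f_n=t^bh$ in $\calo'$, with $t\nmid h$. Then $h\in I'$, and $2b\ge a$ by \eqref{ta}. So $f_n^2\in t^aI'^2$, and Nakayama's lemma gives
\[
I'=(g_1,\dots,g_n),\qquad g_i=f_i/t^a\ \ (i<n),\qquad g_n=tf_n/t^a .
\]
In particular $t,g_1,\dots,g_n$ is a system of parameters, and the map $(u,g)$ to $\mathbb A^{m+n}$ is quasi-finite near $q$. Where $t\ne0$ this map factors through $\Pi$. So $\Pi$ is quasi-finite there, and it is an open immersion there by Zariski's Main Theorem.

The functions $u,z$ are \'etale coordinates at $q$. It follows that $\delta=\det(\partial g_i/\partial z_j)$ equals $\Delta$ up to a unit of $\calo'[1/t]$. Denote reduction modulo $t$ by a bar. The $\bar g_i$ form a system of parameters of the completion $\kappa[[z]]$ of $\calo'/(t)$. Their Jacobian is $\bar\delta$, which is non-zero in characteristic zero. Hence $\Delta\calo'[1/t]\cap\calo'=\delta\calo'$.

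By (II) there is a relation $f_n^N+\sum_{j\ge1}c_jf_n^{N-j}\in(\Delta)$, with $c_j\in(f_1,\dots,f_{n-1})^j\subset t^{aj}\calo'$. Dividing it by $t^{(a-1)N}$ gives
\[
g_n^N\in(t,\delta).
\]
Let $\Omega$ be an algebraic closure of $\kappa$. We have shown that the finite extension $\Omega[[\bar g_1,\dots,\bar g_n]]\subset\Omega[[z]]$ is \'etale outside $\bar g_n=0$. By Abhyankar's lemma \cite[XIII, \S5]{SGA}, a normal domain with this property is obtained by adjoining a root of $\bar g_n$. So $\bar g_1,\dots,\bar g_{n-1}$ have independent linear parts, and $\calo'/(g_1,\dots,g_{n-1})$ is regular. Its localization at $\eta$ is a discrete valuation ring which has $\calo_{W,\eta}/Q$ as a quotient. Thus $Q$ is curvilinear, a contradiction. \qed
\end{parrafo}

\begin{example}\label{ci}
The obstruction also occurs without embedded components. Let $X\subset\mathbb A^3$ be the complete intersection $xy=t(x^2+y^2)=0$, and let $S$ be the $t$-axis. Condition (II) holds, because $\Delta=2(y^2-x^2)$ and $(x^2+y^2)^2=4(xy)^2+\Delta^2/4$. A strong desingularization would separate the components of $X$, so $I'$ would be primary. Equation \eqref{ta} would hold, since the other components lie in $V(t)$. The argument above then gives a contradiction, so $X$ has no strong desingularization.
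\end{example}

\begin{parrafo}\label{proof2}
{\bf Proof of Theorem \ref{sharp2}.} Let $\fm=(x_1,\dots,x_n)$. The minimal monomial generators $\mu_1,\dots,\mu_s$ of $I_0$ form a basis of $V=I_0/\fm I_0$. Fix $N>2\max\deg\mu_i$. Let $\Gamma$ be the algebraic group of automorphisms of $k[x]/\fm^N$ which preserve the image of $I_0$. Let $H\subset G=GL(V)$ be the closed subgroup generated by the scalars and the image of $\Gamma$.

{\bf Step A: $H$ is not parabolic.} Suppose that it is. Then it contains a Borel subgroup of $G$ which contains the image of the diagonal torus of $\Gamma$. The $\mu_i$ have distinct weights for that torus. So, after renumbering, the Lie algebra of $H$ contains the elementary map $\mu_i\mapsto\mu_j$ for all $i<j$.

This map is induced by a derivation of weight $\mu_j/\mu_i$ in the Lie algebra of $\Gamma$. Since $\mu_i\nmid\mu_j$, it follows that $\mu_i/\gcd(\mu_i,\mu_j)$ is a single variable $x_{ij}$, and that the derivation is a scalar multiple of
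\[
D_{ij}=\frac{\mu_j}{\gcd(\mu_i,\mu_j)}\,\frac{\partial}{\partial x_{ij}}.
\]
By the choice of $N$, the derivation $D_{ij}$ preserves $I_0$.

We claim that $x_{ij}$ does not depend on $j$. Otherwise there are $i<j<l$ such that $x=x_{ij}$ and $y=x_{il}$ differ. Write
\[
\mu_i=wxy,\qquad\mu_j=wyb,\qquad\mu_l=wxc,
\]
with $b$ and $c$ prime to $\mu_i$. Then $x_{jl}=y$, so $b\mid c$. But $D_{ij}\mu_l=wbc$ lies in the radical ideal $I_0$, so $wc\in I_0$. This contradicts the minimality of $\mu_l$, and proves the claim.

After renaming the variables, we thus have $\mu_i=d_ix_i$ for $i<s$, with $d_i\mid\mu_j$ and $x_i\nmid\mu_j$ for all $j>i$. Put $d_s=\mu_s$. Each $d_i$ divides $d_s$, so it involves none of $x_1,\dots,x_{s-1}$. Hence $d_1\mid d_2\mid\dots\mid d_s$, and $d_{s-1}\ne d_s$ by minimality. So $I_0$ is of flag type, contrary to the hypothesis.

{\bf Step B: construction of $X$.} Let $t$ be the coordinate of $\mathbb A^1$. Put $R=k[[t]]$, $K=k((t))$ and $\Lambda_0=V\otimes R$. By Step A, $G/H$ is not complete. Lift to $G$ a curve in $G/H$ whose closure meets the boundary of a compactification, and complete at a place over the boundary. This gives $g\in G(K)$ whose image in $G/H$ is not an $R$-point. So $g\notin G(R)H(K)$, which means that the lattice $\Lambda=g^{-1}\Lambda_0$ is not in the $H(K)$-orbit of $\Lambda_0$.

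After scaling, $t^M\Lambda_0\subset\Lambda\subset\Lambda_0$ for some $M$. Let $X$ be defined by all the $k[t]$-linear combinations of the $\mu_i$ which lie in $\Lambda$. These span $\Lambda$, and $X\cap U=V(I_0)\times\mathbb G_m$.

Suppose that $(*)$ holds on some $W'$ as in the statement. Let $S$ be the $t$-axis and $o$ the origin, and define $q$, $\calo'$ and $I'$ as in \ref{proof1}. Since $\call$ is trivial over $U$, we have $\cali(X)\calo'=t^aI'$.

The components of $X'$ are coordinate subspaces at $q$, and they contain $S'$. Their intersections have the same codimensions as those of the components of $V(I_0)$, as one sees at the generic point of $S'$. By inclusion and exclusion, we can number the coordinates so that $S'=V(z_1,\dots,z_n)$ and $I'=(\mu_1(z),\dots,\mu_s(z))$.

Now $\widehat{\calo'}=R[[z]]\subset K[[z]]=K[[x]]$. The substitution $x_i\mapsto z_i$ is an automorphism of $K[[x]]$ which preserves $I_0K[[x]]$, so it induces some $h\in H(K)$. Take the images of both sides of $\cali(X)\widehat{\calo'}=t^aI'\widehat{\calo'}$ in $I_0K[[x]]/\fm I_0K[[x]]=V\otimes K$. We obtain $\Lambda=t^ah\Lambda_0$, a contradiction. \qed
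\end{parrafo}

\begin{example}
This obstruction occurs for reduced schemes too. In $\mathbb A^5$, with coordinates $x_1,x_2,y_1,y_2,t$, put $v_i=ty_i-x_i$ and
\[
X=V(x_1,x_2)\cup V(v_1,v_2).
\]
Away from the origin, $X$ is locally a union of coordinate subspaces. Its ideal is generated by the four products $x_iv_j$ and by
\[
x_1y_2-x_2y_1=(x_1v_2-x_2v_1)/t .
\]
Along the $t$-axis, its lattice $\Lambda$ therefore contains the lattice $\Lambda_0$ spanned by the $x_iv_j$, with colength one. An automorphism which preserves both components acts on $V\otimes K$ as a tensor product $h$ of two $2\times2$ matrices. So $\det(t^ah)$ has even order in $t$, and $\Lambda\ne t^ah\Lambda_0$. Hence no desingularization of $X$ which preserves its simple normal crossings, in the sense of \cite{BDMV}, satisfies $(*)$.
\end{example}

\section{Proof of Lemmas \ref{normal} and \ref{balance}}

\begin{parrafo}
{\bf Proof of Lemma \ref{normal}.} Let $e$ be as in the statement. At a point $p\in S\setminus F$, the ideal $J_p$ has no embedded primes. Let $K_i(p)$ be the intersection of its primary components of height at least $i+2$. In both cases, Definition \ref{types} shows the following.
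\begin{enumerate}
\item[(1)] $K_e(p)$ is the unit ideal.
\item[(2)] For $i<e$, the ideal $K_i(p)$ is contained in $P$ and contains $i+1$ members of a regular system of parameters.
\end{enumerate}
Sequences over $F$ do not affect these facts.

By induction on $i\le e$ we arrange that, at every point of $S$,
\begin{equation}\label{stage}
J=(d_1x_1,\dots,d_ix_i)+d_i\fb,\qquad\fb\supset(x_1,\dots,x_i),
\end{equation}
where the $x_k$ are part of a minimal system of generators of $P$, and $h_k\notin(x_1,\dots,x_{k-1})$. For $i=0$ take $\fb=J$.

Assume \eqref{stage}. Then $\fb\ne(x_1,\dots,x_i)$, because $J$ has a minimal prime of height $e+1$ and so cannot be generated by $i$ elements. Extract the greatest common divisor of $\fb$ in the factorial ring $\calo/(x_1,\dots,x_i)$. This gives $\fb=(x_1,\dots,x_i)+h_{i+1}\fa$, where $\fa\supset(x_1,\dots,x_i)$ and every prime containing $\fa$ has height at least $i+2$. So $J$ has the form \eqref{chain}. These data extend to a neighborhood, and we cover $S$ by finitely many such neighborhoods.

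{\bf Claim:} {\em $\fa_p=K_i(p)$ at each point $p\in S\setminus F$ of such a neighborhood.}

By \ref{alg}, the associated primes of $\fa_p$ are associated to $J_p$, and they have height at least $i+2$. Let $\fq$ be any minimal prime of $J_p$ of such height. We show by induction on $k\le i+1$ that $J_\fq=(J_k)_\fq$. If this holds for some $k\le i$, then $x_1,\dots,x_k\in\fq$. Also $h_{k+1}\notin\fq$, for otherwise $J_p\subset(x_1,\dots,x_k,h_{k+1})\subset\fq$, and $\fq$ would have height at most $k+1$. So $(J_k)_\fq=(J_{k+1})_\fq$. Thus $J_\fq=\fa_\fq$, which proves the claim.

{\bf Case $i<e$.} By (2), $\fa\subset P$. Shrinking the neighborhoods, extend the $x_k$ to minimal generators $x_1,\dots,x_i,z_1,\dots,z_c$ of $P$. Write
\[
\fa=(x_1,\dots,x_i,\varphi_1,\dots,\varphi_s),\qquad\varphi_j=\sum_l a_{jl}z_l .
\]
By (2) again, at each point of $S\setminus F$ some $a_{jl}$ is a unit. Apply Lemma \ref{mono} to the ideals generated by the $a_{jl}$. At a point of the strict transform of $S$, this ideal is generated by an $F$-monomial $\delta$, and $P\calo=\tau P'$.

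Some $a_{jl}/\delta$ is a unit. For this $j$, the elements $x_k'=x_k/\tau$ $(k\le i)$ and $x_{i+1}'=\varphi_j/(\tau\delta)$ are part of a minimal system of generators of $P'$. Multiply $h_1$ by $\tau$ and then $h_{i+1}$ by $\delta$. Let the new $\fb$ be generated by the $x_k'$ and all the $\varphi_\nu/(\tau\delta)$. This gives \eqref{stage} for $i+1$. The conditions $h_k\notin(x'_1,\dots,x'_{k-1})$ hold because they can be checked at the generic point of $S$.

{\bf Case $i=e$.} By (1), $\fa$ is the unit ideal along $S\setminus F$. We have $h_{e+1}\in P$. Otherwise, at the generic point of $S$, the ideal $J$ would be trivial or generated by $e$ elements.

In case (a), $h_1,\dots,h_e$ are units along $S\setminus F$. Indeed, $J\subset(x_1,\dots,x_{k-1},h_k)$, while $J$ has height $e+1$ at those points.

Apply Lemma \ref{mono} to $\fa$, and in case (a) also to $(h_1),\dots,(h_e)$. Locally $\fa\calo=(\alpha)$ and $P\calo=\tau P'$, with $F$-monomials $\alpha$ and $\tau$. Divide the $x_k$ by $\tau$, multiply $h_1$ by $\tau$, and then multiply $h_{e+1}$ by $\alpha/\tau$. The new $h_{e+1}$ lies in $P'$, and $J$ has the required form. \qed
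\end{parrafo}

\begin{parrafo}
{\bf Proof of Lemma \ref{balance}.} Fix a presentation at each point of $S$. Locally, $(d_1x_1,\dots,d_ex_e,d_{e+1})$ is the saturation of $J$ with respect to $E$. A fixed power of $\cali(E)$ multiplies this saturation into $J$. Reducing modulo $(x_1,\dots,x_e)$, we see that the exponents of $m_{e+1}$ are bounded on $S$.

Let $H$ be a component of $F$. Let $C$ be the union of those irreducible components of $V(\oJ)$ which meet $S$, lie in $H$, and lie in no other component of $E$. We describe $C$ at a point $q\in S\cap H$.

Let $t$ be the equation of $H$, and let $a_1\le\dots\le a_{e+1}$ be its exponents in the $m_i$. Let $k$ be the largest index with $a_k=a_1$. Call $a_{e+1}-a_1$ the {\em spread} of $H$ at $q$. We have $\oJ=J/m_1$. Invert the other equations of $E$.

If $k=e+1$, then $\oJ$ is saturated, so $q\notin C$. Suppose that $k\le e$, and let $\fq$ be a minimal prime of $\oJ$ which contains $t$. If $x_i\notin\fq$ for some $i\le k$, take the first such $i$. Then $d_i\in\fq$, so the presentation is of flag type and $\fq$ contains a parameter $y$ dividing $d_i$. But then $\oJ\subset(x_1,\dots,x_{i-1},y)\subsetneq\fq$, which is absurd. Hence $\fq=(t,x_1,\dots,x_k)$.

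This prime contains $\oJ$, and it is indeed minimal. A smaller minimal prime would not contain $t$, so it would contain $d_{e+1}$; but $d_{e+1}\notin(t,x_1,\dots,x_e)$. Therefore
\[
C=V(t,x_1,\dots,x_k)\quad\text{near }q.
\]

In particular, $C$ is permissible at the points of $C\cap S$. Take its components in turn, make each permissible by (R), and blow it up. The auxiliary centers lie over $H\setminus S$. So near $S$ the effect is just the blowing-up of $C$.

The center $C$ cuts the Cartier divisor $t=0$ on $Y=V(x_1,\dots,x_e)$, which contains $S$. Hence the strict transform of $Y$ is isomorphic to $Y$, and it lies in the chart $x_i=tx_i'$ $(i\le k)$. In that chart $t$ defines the exceptional divisor. The presentation is unchanged, except that $x_i$ becomes $x_i'$ and $m_i$ becomes $tm_i$ for $i\le k$. Since $a_k<a_{k+1}$, the ideal is still prepared along $S$.

Along $S$, the strict transform of $H$ now has spread zero. The new components which meet $S$ have smaller maximal spread than $H$ had, and all other spreads are unchanged. By induction on the largest spread in $F$, and on the number of components which attain it, all spreads in $F$ become zero. This proves the first assertion.

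For the second, suppose that a component $H\not\subset F$ has positive spread at $q\in S$. By the description above, $V(\oJ)$ has a component in $H$ which contains $S\cap H$ near $q$. As $S$ is transversal, the generic point of $S\cap H$ near $q$ is not in $F$. There $\oJ$ is of hypersurface or flag type, so it has no component in $E$. This is a contradiction. \qed
\end{parrafo}

\end{document}
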